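\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left| #1 \right\rangle}

\begin{document}

\title{Topological Phases of Many Entangled Qubits and Qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two entangled qubits acquire a multiple of $\pi$ in a cyclic local evolution, because their maximally entangled states form the doubly connected space $SO(3)$. We determine what replaces this phase for any number $N$ of qubits. From $N=4$ on, the set of all maximally entangled states is simply connected, and the topological phase first reappears for closed families of states with $2^N-2N-1$ parameters. For families of finite order it is independent of the degree of entanglement, and its values are exactly the multiples of $2\pi/g$. Here $g$ is the largest power of two dividing $2\cdot N!$ if $N=3$ or $N\ge5$, and $g=48$ if $N=4$. For $N\ge9$ qudits of any dimension $d\ge3$ we find $g=\binom{d^{N-1}}{d-1}$, a formula that reduces at $N=2$ to the known fractional phase $2\pi/d$.
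\end{abstract}

\maketitle

\section{Introduction}

The phase gained by a quantum state along a closed path usually varies continuously with the path. Entanglement can make it discrete. When two entangled qubits return to their initial state under a local $SU(2)$ evolution, the geometric and dynamical phases add up to a multiple of $\pi$, whatever the concurrence. This was shown by Milman \cite{MILMAN}, following her work with Mosseri \cite{MM}. The reason is topological: the maximally entangled states (MES) form the space $SO(3)$, in which some loops can be contracted only after being run through twice.

This result has been extended in two directions. Oxman and Khoury found multiples of $2\pi/d$ for two qudits \cite{OK}. Johansson {\it et al.} listed the phases of local evolutions for up to seven qubits, including $\pi/2$ for three, and related them to polynomial invariants \cite{J12,J14}. These phases are properties of one local unitary orbit. For two particles, and for three qubits, the MES form a single orbit. From four qubits on they form a continuum of orbits \cite{BRYAN}, and one may ask which phase is protected by the topology of the {\it whole} set of MES. To our knowledge this has not been determined. The geometry needed to answer the question has been studied in detail for three and four qubits \cite{KW,HLT}. The topology of the set of entangled mixed states, a different space, was examined recently in \cite{INW}.

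We answer the question for every number of qubits, and for qudits of every dimension when $N\ge9$. Let $\mathbb P$ be the projective space of ${\cal H}=(\mathbb C^d)^{\otimes N}$, and let $M\subset\mathbb P$ be the set of MES, the states whose one-particle density matrices are all maximally mixed. Let $X$ be the set of states that local filtering can bring arbitrarily close to $M$ with nonvanishing polynomial invariants, that is, the semistable states \cite{VDD}. For two qubits, $X$ consists of all entangled states.

Write $A=i\langle\psi|{\rm d}\psi\rangle$ for the Berry connection and $\Omega={\rm d}A/2\pi$. A closed family of states with $2r-1$ parameters is a cycle $\Sigma$ in $\mathbb P$. It bounds a chain $B$, and its {\it geometric} phase is
\begin{equation}\label{geo}
\phi_g=2\pi\int_B\Omega^r \pmod{2\pi}.
\end{equation}
In a global gauge this equals $\oint_\Sigma A\wedge\Omega^{r-1}$. It is the usual geometric phase if $r=1$ \cite{AA}, and its Chern--Simons generalization otherwise \cite{CS,CCHR}. A family in $X$ has {\it finite order} if some multiple $m\Sigma$, $m\ge1$, bounds a chain $C$ lying in $X$. We then define its {\it total} phase as
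\begin{equation}\label{tot}
\phi_t=\phi_g+\phi_f,\qquad \phi_f=-\frac{2\pi}{m}\int_C\Omega^r .
\end{equation}
For the local evolutions of Ref.~\cite{MILMAN}, we will see that the flux term $\phi_f$ is the dynamical phase and that $\phi_t$ is the ordinary total phase.

Let $\sigma(N)$ be the number of ones in the binary expansion of $N$, and define $r$ and $g$ as follows.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
System & $r$ & $g$\\ \hline
$N=2$, $d\ge2$ & $1$ & $d$\\ \hline
$d=2$, $N=3$ or $N\ge5$ & $2^{N-1}-N$ & $2^{N+1-\sigma(N)}$\\ \hline
$d=2$, $N=4$ & $4$ & $48$\\ \hline
$d\ge3$, $N\ge9$ & $d^{N-1}-d+1$ & $\binom{d^{N-1}}{d-1}$\\ \hline
\end{tabular}
\end{center}

{\bf Theorem.} {\it For each of these systems:}

(a) {\it Below degree $2r-1$, the spaces $M$ and $X$ have the integral homology of $\mathbb P$. They are simply connected if $r>1$.}

(b) {\it The total phase of a family of finite order with $2r-1$ parameters is a multiple of $2\pi/g$, and no deformation within $X$ changes it. All $g$ values are attained by families of MES. More precisely, $\phi_t$ is an isomorphism from the torsion subgroup of $H_{2r-1}(M;\mathbb Z)$ onto $\mathbb Z_g$.}

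(c) {\it For four qubits, the geometric phases of all closed semialgebraic seven-parameter families of MES, of finite order or not, are exactly the multiples of $2\pi/192$.}

The first row of the table recovers \cite{MILMAN,OK}, and three qubits give the $\pi/2$ phase of \cite{J12}. The other values are the results of this work.

Section II reduces the problem to the degrees of certain varieties and recovers the known loop phases. Section III describes these varieties for qubits, and Section IV computes the resulting phases. Qudits are treated in Section V, and we conclude in Section VI.

\section{Families and Loops: Geometry and Phases}

\subsection{The space of states}

Let $G=SL(d,\mathbb C)^N$. The complement $Z$ of $X$ is the projectivized null cone. It consists of the states that $G$ can bring arbitrarily close to the zero vector. We use two standard facts.

First, {\it $X$ deformation retracts onto $M$}. The retraction is the gradient flow of the squared norm of the moment map, which here measures the distance of the one-particle density matrices from the maximally mixed one \cite{KIRWAN,NESS,LERMAN}. Thus $X$ and $M$ have the same homology and fundamental group.

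Second, we use the Hilbert--Mumford criterion \cite{MFK}. {\it A state lies in $Z$ if and only if, after applying an element of $G$, it is a combination of basis states $\ket{s_1\dots s_N}$ with $\sum_i w_i(s_i)>0$, for some real numbers $w_i(a)$ satisfying $\sum_a w_i(a)=0$ for each $i$.}

Chains are integer combinations of $C^1$ simplices. Since $M$ can be singular, chains required to lie in $M$ are taken to be semialgebraic. Such chains compute the homology of $M$. They admit $C^1$ parametrizations and obey Stokes' theorem \cite{OS}.

\subsection{Families}

Let $r$ now denote the complex codimension of $Z$. Let $Z_1,\dots,Z_c$ be its irreducible components of that codimension, and let $D_1,\dots,D_c$ be their degrees. We show that (a) and (b) hold with
\begin{equation}\label{gcd}
g=\gcd(D_1,\dots,D_c).
\end{equation}
This step is standard topology. The work lies in evaluating $r$ and $g$.

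Alexander--Lefschetz duality gives $H_k(\mathbb P,X)\simeq H^{2p-k}(Z)$, where $p=\dim_{\mathbb C}\mathbb P$. This group vanishes for $k<2r$, so $H_k(X)\simeq H_k(\mathbb P)$ for $k\le 2r-2$. If $r>1$, a disk in general position misses $Z$, so $X$ is simply connected. This proves (a).

For $k=2r$ the group is $\mathbb Z^c$. A chain $B$ with boundary in $X$ corresponds to its intersection numbers $\ell_j=B\cdot Z_j$. The group $H_{2r}(\mathbb P)$ is generated by a linear subspace $\mathbb{CP}^r$, for which $\ell_j=D_j$, and $H_{2r-1}(\mathbb P)=0$. The exact sequence of the pair therefore gives
\begin{equation}\label{hom}
H_{2r-1}(X)\simeq\mathbb Z^c/\mathbb Z(D_1,\dots,D_c)\simeq\mathbb Z^{c-1}\oplus\mathbb Z_g .
\end{equation}
The classes of finite order are those with $\ell_j=aD_j/g$ for all $j$, where $a$ is an integer defined modulo $g$.

Suppose that $m\Sigma=\partial C$ with $C$ in $X$. The cycle $mB-C$ is homologous to $k\,\mathbb{CP}^r$ for some integer $k$. Since $C$ misses $Z$, intersecting with $Z_j$ gives $m\ell_j=kD_j$. The integral of $\Omega^r$ over $\mathbb{CP}^r$ is $(-1)^r$, so
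\begin{equation}\label{cross}
\phi_t=\frac{2\pi}{m}\int_{mB-C}\Omega^r=(-1)^r\,2\pi\frac{\ell_j}{D_j}=(-1)^r\frac{2\pi a}{g}.
\end{equation}
Hence $\phi_t$ does not depend on $m$ or $C$, and it labels the classes of finite order faithfully. Each class has a representative in $M$, by the retraction. This proves (b). Local filtering preserves $X$, so changing the degree of entanglement of a family by continuous filtering leaves $\phi_t$ unchanged.

\subsection{Loops}

For two particles, $Z$ is the zero set of the determinant $f$ of the coefficient matrix. Thus $r=c=1$ and $g=d$, which is the first row of the table. By (\ref{hom}), every loop in $X$ has finite order.

Consider a local $SU(d)$ evolution from $\ket\psi\in X$ to $e^{i\chi}\ket\psi$. Along it, $f$ is constant. Close the path of vectors by multiplying gradually by $e^{-i\chi}$. Then $f$ winds $-g\chi/2\pi$ times around zero, and this winding number is $\ell_1$. Equation (\ref{cross}) gives $\phi_t=\chi$. Since $\chi-\phi_g$ is the dynamical phase \cite{AA}, the latter equals $\phi_f$ modulo $2\pi$. For $d=2$ we recover Milman's rule that the two phases add up to $n\pi$. The same argument applies to three qubits, with Cayley's hyperdeterminant in place of $f$.

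\section{Geometric Representation of $N$ Qubits}

In this section and the next, $d=2$ and $N\ge3$. We describe the largest components of $Z$. The description is an instance of the general stratification of null cones \cite{HESSELINK,KIRWAN}, but we give a direct proof.

\subsection{The components}

Label the basis states by sign vectors $s\in\{\pm1\}^N$, ordered entry by entry. A {\it half} is a set $S=\{s:w\cdot s>0\}$, where $w\in\mathbb R^N$ is orthogonal to no sign vector. It contains exactly one of each pair $\pm s$. We call it {\it positive} if all $w_i$ can be taken positive. We call it {\it essential} if, for every $i$, flipping the $i$th sign takes some element of $S$ out of $S$.

Let $V_S$ be the span of the states $\ket s$ with $s\in S$, and let $Z_S\subset\mathbb P$ be the set of states in $GV_S$. Weights can be perturbed and basis states relabeled, so the Hilbert--Mumford criterion says that $Z$ is the union of the $Z_S$ over positive halves.

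Let ${\cal B}\subset G$ be the subgroup preserving the line of $\ket{+}$ for each qubit. It sends $\ket s$ to a nonzero multiple of itself plus states $\ket t$ with $t>s$. It therefore preserves $V_S$ when $S$ is positive. The spaces $\gamma V_S$, $\gamma\in G$, then form a vector bundle $E_S$ of rank $2^{N-1}$ over $G/{\cal B}=(\mathbb{CP}^1)^N$, a product of Bloch spheres. The set $Z_S$ is the image of $\mathbb P(E_S)$, so it is closed and irreducible, and
\begin{equation}\label{dim}
\dim Z_S\le 2^{N-1}+N-1 .
\end{equation}
If $S$ is not essential, $V_S$ is invariant under all operations on one of the qubits, and the inequality is strict.

We now show that {\it for essential positive halves the maps $\mathbb P(E_S)\to Z_S$ are generically one to one, and the $Z_S$ are distinct.}

Let $S$ be such a half, with weights $w_i>0$. Suppose that a vector $w'$ satisfies $w'\cdot s>0$ for every minimal element $s$ of $S$. We claim that all $w'_i$ are positive.

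Fix $i$, and let $e_i$ be the $i$th unit vector. Since $S$ is essential, it has a minimal element $s$ with $s_i=+1$. Then $s-2e_i\notin S$, so $-s+2e_i\in S$. Choose a minimal element $s'$ of $S$ below $-s+2e_i$. For some set $J$ of indices,
\begin{equation}
s+s'=2e_i-2\sum_{j\in J}e_j .
\end{equation}
Scalar products with $w$ and $w'$ give $w_i>\sum_Jw_j$ and $w'_i>\sum_Jw'_j$. The first inequality shows that $w_j<w_i$ for all $j\in J$. The claim follows from the second, by induction in order of increasing $w_i$.

Now take $\psi\in V_S$ with nonzero amplitudes on all minimal elements of $S$. This property is generic and is preserved by $\cal B$. Suppose that $\psi\in\gamma V_{S'}$ for a positive half $S'$. The Bruhat decomposition gives $\gamma=b\,\tau\,b'$, where $b,b'\in\cal B$ and $\tau$ flips the qubits in some set $I$. Then $b^{-1}\psi\in\tau V_{S'}$, and $\tau V_{S'}$ belongs to a half whose weights are negative on $I$. By the claim, $I$ is empty, so $\gamma\in\cal B$. Moreover, $S'$ contains the minimal elements of $S$, hence all of $S$, and so $S'=S$. This proves both assertions.

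Essential positive halves exist. An example is the half $S_*$ with $w=(N-2,1,\dots,1)$. Its element $(-,+,\dots,+)$ leaves it when any plus sign is flipped, and $(+,-,+,\dots,+)$ leaves it when the first sign is flipped. Thus (\ref{dim}) is attained, and
\begin{equation}
r=2^{N-1}-N .
\end{equation}
The components $Z_j$ are exactly the $Z_S$ with $S$ essential and positive.

\subsection{Their degrees}

The cohomology ring of $(\mathbb{CP}^1)^N$ has commuting generators $x_1,\dots,x_N$ with $x_i^2=0$. We write $[F]$ for the coefficient of $x_1\cdots x_N$ in $F$. For any set $S$ of sign vectors, put
\begin{equation}\label{deg}
\Pi(S)=\prod_{s\in S}(1+s\cdot x),\qquad D(S)=[\Pi(S)] .
\end{equation}

Let $S$ be essential and positive. Since $\mathbb P(E_S)\to Z_S$ is generically one to one, the degree of $Z_S$ is the integral of the $N$th Segre class of $E_S$. This is the $N$th Chern class of ${\cal H}/E_S$ (\cite{FULTON}, Ch.~3). For qubit $i$, the line of $\ket+$ has Chern class $-x_i$ and the quotient line has class $x_i$. Hence ${\cal H}/E_S$ is filtered by line bundles of classes $-s\cdot x$, $s\notin S$. Its total Chern class is $\Pi(S)$, and $\deg Z_S=D(S)$.

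If $S$ does not depend on the $i$th sign, its factors pair up as
\begin{equation}\label{pair}
(1+y+x_i)(1+y-x_i)=(1+y)^2,
\end{equation}
with $y$ free of $x_i$, so $D(S)=0$. Reversing one sign in all elements of $S$ changes only the sign of $D(S)$. Consequently, {\it $g$ is the greatest common divisor of the numbers $D(S)$ over all halves}, positive or not.

\section{Cyclic Phases for Pure $N$ Qubit States}

We compute $g$ without listing the halves, treating the prime $2$ and the odd primes separately.

\subsection{The power of two}

Let $\nu(k)$ be the exponent of $2$ in $k$, so that $\nu(k!)=k-\sigma(k)$. Put $q(y)=(1+y)/(1-y)$. By (\ref{pair}), the half $\{s_1=+1\}$ has $\Pi=1+2^{N-1}x_1$. Any half $S$ is obtained from this one by replacing $-t$ by $t$ for each $t$ in $T=\{t\in S:t_1=-1\}$. Therefore
\begin{equation}\label{Tform}
\Pi(S)=(1+2^{N-1}x_1)\prod_{t\in T}q(t\cdot x).
\end{equation}

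We claim that {\it for any list of sign vectors $t$ of length $L\ge1$, the coefficient of $x_1\cdots x_L$ in $\prod_t q(t\cdot x)$ is divisible by $2^{1+\nu(L!)}$.} The argument is akin to the one used for permanents of sign matrices \cite{KS}.

Since $q(y)=-1+2/(1-y)$, the product is a constant plus a sum of terms $\pm2^k\prod(1-t\cdot x)^{-1}$, each with $k\ge1$ factors. Write $t\cdot x=Y-2\zeta_t$, where $Y=\sum_ix_i$ and $\zeta_t$ is the sum of the $x_i$ with $t_i=-1$. Expanding in the $\zeta_t$, such a term becomes
\begin{equation}
\sum_{b\ge0}2^{k+b}\,p_b(x)\,(1-Y)^{-k-b},
\end{equation}
where $p_b$ is homogeneous of degree $b$ with integer coefficients. A squarefree monomial of degree $b$, multiplied by $(1-Y)^{-k-b}$, contains $x_1\cdots x_L$ with coefficient
\begin{equation}
(L-b)!\binom{L+k-1}{L-b}=\frac{(L+k-1)!}{(b+k-1)!}.
\end{equation}
Every contribution is thus an integer multiple of
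\begin{equation}
2\,(L+k-1)!\;\frac{2^{b+k-1}}{(b+k-1)!}.
\end{equation}
The last fraction has an odd denominator in lowest terms, and $L!$ divides $(L+k-1)!$. The claim follows.

Apply it to the two terms of (\ref{Tform}), with $L=N$ and $L=N-1$. Since $\nu(N)\le N-1$, we obtain $\nu(D(S))\ge1+\nu(N!)$ for every half.

For $S_*$, the set $T$ contains only $(-,+,\dots,+)$. Using $q(y)=1+2y+2y^2+\cdots$, we get
\begin{equation}\label{star}
D(S_*)=2\,(N-1)!\,(2^{N-1}-N).
\end{equation}
For $N\ge3$ we have $\nu(N)<N-1$, so $S_*$ attains the bound. Hence
\begin{equation}\label{two}
\nu(g)=1+\nu(N!)=N+1-\sigma(N).
\end{equation}

\subsection{The odd factors}

For $N=3$, Eq.~(\ref{star}) gives $D(S_*)=4$, so $g=4$.

For $N=4$, order the weights as $w_1\ge\dots\ge w_4>0$. Then $S$ contains $(+,+,-,-)$, $(+,-,+,-)$ and everything above them. It remains to decide whether it contains $(+,-,-,-)$ and $(+,-,-,+)$. If it contains the first, it depends on $s_1$ only. If it contains neither, it does not depend on $s_4$. Otherwise it is $S_*$. So there are four components, as found in \cite{HLT}, and they are permuted by exchanging qubits. Each has degree $48$ by (\ref{star}), and $g=48$.

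For $N\ge5$ we exhibit an integer combination of the $D(S)$ that is a power of two, up to sign.

Take a chain of subspaces $0=L_0\subset L_1\subset\dots\subset L_N=\mathbb R^N$ with $\dim L_j=j$. Choose vectors $\lambda_j$ orthogonal to $L_{j-1}$ but not to $L_j$. Let $\Lambda_j$ be the set of sign vectors $s\in L_j$ with $\lambda_j\cdot s>0$. For any signs $\epsilon_1,\dots,\epsilon_N$, the union $S_\epsilon=\bigcup_j\epsilon_j\Lambda_j$ is a half. Indeed, it is given by $w=\sum_j\epsilon_j\delta^{N-j}\lambda_j$ for small $\delta>0$.

Put $\beta_j=\sum_{s\in\Lambda_j}s\cdot x$. The difference $\Pi(\Lambda_j)-\Pi(-\Lambda_j)$ equals $2\beta_j$ plus terms of higher degree. Multiplying these $N$ differences gives
\begin{equation}\label{alt}
\sum_\epsilon\epsilon_1\cdots\epsilon_N\,D(S_\epsilon)=2^N[\beta_1\cdots\beta_N].
\end{equation}
It suffices to find one chain for which the right side is plus or minus a power of two.

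Write $N=5+n$ and rename the variables $x_0,\dots,x_4,z_1,\dots,z_n$. We identify vectors with linear forms in these variables. Put
\begin{equation}
y_j=-x_0+x_1+x_2+x_3+x_4-2x_j,\quad j=1,\dots,4 .
\end{equation}
These four vectors are linearly independent. The $\pm y_j$ are all the sign vectors of $\mathbb R^5$ in the hyperplane $2s_0+s_1+s_2+s_3+s_4=0$. The twelve sign vectors on its positive side add up to
\begin{equation}
y_5=10x_0+4(x_1+x_2+x_3+x_4).
\end{equation}

Let $z=z_1+\dots+z_n$. We build the chain by adjoining, in this order,
\begin{equation}
y_1+z,\quad y_2+z,\quad z_1,\dots,z_n,\quad y_3,\quad y_4,\quad y_5 .
\end{equation}
Write $y_1=u+v$ and $y_2=u-v$, with $u=x_3+x_4-x_0$ and $v=x_2-x_1$. The first two steps give $\beta_1\beta_2=(u+z)^2-v^2$.

When $z_k$ is adjoined, the new sign vectors are, up to an overall sign,
\begin{equation}
u\pm v\pm z_1\pm\dots\pm z_{k-1}-z_k+z_{k+1}+\dots+z_n ,
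\end{equation}
with independent signs. They lie on one side of $L_{k+1}$. Hence $\beta_{k+2}=2^k(U_k-z_k)$, where $U_k=u+z_{k+1}+\dots+z_n$. In the last three steps all the $z_k$ have free signs, and we get $2^ny_3$, $2^ny_4$ and $2^ny_5$.

We now extract $z_1,\dots,z_n$ in turn. For $\kappa=\pm1$, the coefficient of $z_k$ in
\begin{equation}
\big((U_k+z_k)^2-\kappa v^2\big)(U_k-z_k)
\end{equation}
is $U_k^2+\kappa v^2$, so each extraction only reverses $\kappa$. Up to a power of two, $[\beta_1\cdots\beta_N]$ is therefore the coefficient of $x_0\cdots x_4$ in
\begin{equation}\label{five}
\big(u^2-(-1)^nv^2\big)\,y_3y_4y_5 .
\end{equation}
Using $x_i^2=0$, we have
\begin{align}
u^2&=2x_3x_4-2x_0(x_3+x_4),\qquad v^2=-2x_1x_2,\nonumber\\
y_3y_4&=2x_1x_2+2x_3x_4-2x_0(x_1+x_2).
\end{align}
The required coefficient is $40-64=-24$ in $u^2y_3y_4y_5$, and $-40$ in $v^2y_3y_4y_5$. Thus (\ref{five}) gives $16$ for even $n$ and $-64$ for odd $n$.

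It follows that $g$ has no odd prime factor. With (\ref{two}), {\it $g=2^{N+1-\sigma(N)}$ for all $N\ge5$}. For five, six, seven and eight qubits, the smallest nonzero total phases are $\pi/8$, $\pi/16$, $\pi/16$ and $\pi/128$.

\subsection{Maximally entangled states}

For two qubits in a MES, the geometric phase is itself topological \cite{MM}. We show that this remains true for three and four qubits, and deduce (c).

Let $K=SU(2)^N$. By Theorem 2.1 of \cite{SL}, $M$ is a finite union of submanifolds, its orbit types. On each of them $\Omega$ is the pullback of a form on the quotient by $K$. The space $M/K$ has real dimension $0$ for $N=3$ and $6$ for $N=4$ \cite{BRYAN}. This is less than $2r$ in both cases, so $\Omega^r$ vanishes on every orbit type.

Now consider a $C^1$ simplex in $M$. At each density point of the preimage of an orbit type, its differential is tangent to that orbit type. Almost every point is of this kind, so the integral of $\Omega^r$ over the simplex is zero. Therefore $\phi_g$ vanishes on boundaries in $M$ and defines a homomorphism on all of $H_{2r-1}(M)$. On classes of finite order, $\phi_f=0$ and $\phi_g=\phi_t$.

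For four qubits, (\ref{hom}) reads $H_7(M)\simeq\mathbb Z^4/\mathbb Z(48,48,48,48)$. Exchanges of qubits preserve $\Omega$ and permute the four generators transitively, so the generators have a common geometric phase $\theta$. Their sum has finite order, and (\ref{cross}) gives $4\theta=2\pi/48$ modulo $2\pi$. Thus $\theta=2\pi(1+48k)/192$ for some integer $k$. Since $1+48k$ is coprime to $192$, the multiples of $\theta$ are exactly those of $2\pi/192$. This proves (c).

\section{Cyclic Phases for Pure $N$ Qudit States}

Let $d\ge3$ and $N\ge9$. Let $W_i$ be the set of states whose $i$th density matrix is singular. Such states lie in $Z$. Their coefficients form a $d\times d^{N-1}$ matrix of rank less than $d$, so $W_i$ is irreducible, of codimension $d^{N-1}-d+1$ and degree $\binom{d^{N-1}}{d-1}$ (\cite{HARRIS}, Proposition 12.2 and Example 19.10). We show that the rest of $Z$ has codimension at least $d^{N-1}$. The last row of the table then follows from (\ref{gcd}).

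Label the levels $1,\dots,d$, so that the weights $w_i(a)$ in the Hilbert--Mumford criterion are nondecreasing in $a$. Put $F=\{s:\sum_iw_i(s_i)\le0\}$. This set is closed under lowering levels. Call $d$ points a {\it matching} if any two of them differ in every coordinate. The total weight of a matching is zero, so $F$ meets every matching.

The span $V$ of the basis states outside $F$ is preserved by the triangular subgroup of $G$, which has codimension $Nd(d-1)/2$. Hence $GV$ has codimension at least $|F|-Nd(d-1)/2$. If $F$ contains a whole slice $\{s_i=1\}$, the states of $GV$ lie in $W_i$. It remains to prove that {\it if $F$ contains no such slice, then}
\begin{equation}\label{gap}
e:=|F|-d^{N-1}\ge Nd(d-1)/2 .
\end{equation}
We use the spectral method for products of complete graphs, in the spirit of \cite{ADFS}.

Fix $i$. For a value $y$ of the other $N-1$ coordinates, let $h(y)$ be the number of levels $s_i$ that complete $y$ to a point of $F$. These are the levels $1,\dots,h(y)$. Take a matching $y^1,\dots,y^d$ of the other coordinates, ordered by decreasing $h$, and complete $y^j$ with the level $d+1-j$. Since $F$ meets the resulting matching, $h(y^j)\ge d+1-j$ for some $j$. Thus
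\begin{equation}\label{block}
\sum_kh(y^k)\ge j(d+1-j)\ge d .
\end{equation}
The sum equals $d$ only for the patterns $(d,0,\dots,0)$ and $(1,\dots,1)$, which we call regular. For a uniformly random matching, the mean of the sum is $d+\eta$, where $\eta=e/d^{N-2}$. So an irregular pattern has probability at most $\eta$.

Let $a_i$ be the fraction of points $y$ with $h(y)=1$. Two members of a random matching, taken in random order, are related by a walk that changes each coordinate to a uniformly chosen different value. On functions of mean zero, this walk has eigenvalues $(-1/(d-1))^k\le1/4$, $k\ge1$. Hence exactly one of the two members has $h=1$ with probability at least $\frac32a_i(1-a_i)$. This never happens in a regular pattern, so
\begin{equation}\label{spec}
\eta\ge\tfrac32\,a_i(1-a_i).
\end{equation}

Suppose first that $a_i\ge1/2$ for some $i$. The point $y=(d,\dots,d)$ has $h=0$, since otherwise $F$ would contain the slice $\{s_i=1\}$. By (\ref{block}), every matching through this point contains a point with $h\ge2$. The points with all levels below $d$ split, under simultaneous cyclic shifts of the levels $1,\dots,d-1$, into $(d-1)^{N-2}$ orbits. Each orbit forms a matching with $(d,\dots,d)$. Therefore $(1-a_i)d^{N-1}\ge(d-1)^{N-2}$, and (\ref{spec}) gives
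\begin{equation}
e\ge\frac{3(d-1)^{N-2}}{4d}.
\end{equation}
This implies (\ref{gap}), because $d\le\frac32(d-1)$ and $(d-1)^{N-5}\ge2^{N-5}\ge3N/2$.

Suppose now that $a_i<1/2$ for all $i$. Then $a_i\le4\eta/3$ by (\ref{spec}). A value $2\le h\le d-1$ makes a pattern irregular, so such values occur with frequency at most $\eta$. In each direction, the indicator function of $F$ is thus nonconstant on a fraction at most $7\eta/3$ of the lines. Its variance on each line is at most $1/4$. The Efron--Stein inequality \cite{ES} bounds the variance of a function of independent variables by the sum of its mean variances in the separate variables. With $\alpha=|F|/d^N$, it gives
\begin{equation}
\alpha(1-\alpha)\le 7N\eta/12 .
\end{equation}
If $\alpha>1/2$, then $e>d^{N-1}/2$ and (\ref{gap}) is immediate. Otherwise $1/d\le\alpha\le1/2$, so $\alpha(1-\alpha)\ge(d-1)/d^2$ and
\begin{equation}
e\ge\frac{12(d-1)d^{N-4}}{7N}.
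\end{equation}
This implies (\ref{gap}), because $d^{N-5}\ge3^{N-5}\ge7N^2/24$. The proof of the theorem is complete.

\section{Conclusions}

The $n\pi$ phase of two entangled qubits is the first member of a sequence that has been determined here for every number of qubits. From four qubits on, every loop of MES can be contracted through MES, so the phases found on single local orbits do not survive general deformations of this kind. A phase that does survive them appears for families with $2^N-2N-1$ parameters. As for two qubits, it counts crossings with the states that cannot be filtered to maximal entanglement, and it is insensitive to the degree of entanglement. Its denominator is the largest power of two dividing $2\cdot N!$ for all $N\ge3$ except $N=4$. For many qudits, the relevant crossings are with states having a singular one-particle density matrix, and the denominator is a binomial coefficient.

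Two limitations remain. The geometric phase of MES has been shown to be quantized by itself only up to four qubits. Beyond that, the quantized object is its sum with the flux term. Also, the values of $r$ and $g$ for $d\ge3$ and $3\le N\le8$ are not determined here. Some restriction on $N$ is needed in the qudit formula: the null cone of three qutrits is defined by three invariants \cite{BLTV}, so $r\le3$, whereas the formula would give $7$.

\end{document}
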